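\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,stmaryrd,shuffle}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\FES}{\mathsf{FES}}
\newcommand{\FMZ}{\mathsf{FMZ}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\za}{\zeta^{\mathfrak{a}}}
\newcommand{\zS}{\zeta^{\mathfrak{a}}_{\widehat{\mathcal{S}}}}
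\newcommand{\Dim}{\textup{(Dim)}}
\DeclareMathOperator{\ev}{ev}
\begin{document}
\title{On the dimensions of spaces of finite Euler sums modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the space spanned by the finite Euler sums of weight $k$ modulo $p^2$ and modulo $p^3$.
Its dimension is at most $F_{k+2}-1$ and $2F_{k+2}-2$, respectively, where $F_k$ is the $k$th Fibonacci number.
Each bound is attained in all weights if and only if Zhao's dimension conjecture modulo $p$ holds.
These results come from an unconditional structure theorem for finite colored multiple zeta values of given weight and depth.
It holds modulo $p^2$ at every level $N\geq2$, and modulo $p^3$ at every level divisible by $2$ or $3$.
The proof turns the problem into a system of differential equations with constant coefficients.
\end{abstract}
\maketitle

%--------------------------------------------------------------------------
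\section{Introduction}
%--------------------------------------------------------------------------
\subsection{The dimension conjecture modulo $p$}
Fix an integer $N\geq2$ and a class $\alpha\in(\Z/N\Z)^{\times}$.
Let $\mu_N$ be the group of $N$th roots of unity, and put $K\coloneqq\Q(\mu_N)$ and $\cO\coloneqq\Z[\mu_N]$.
A \emph{colored index} is a symbol $\bk=(k_1,\dots,k_r;\eta_1,\dots,\eta_r)$ with positive integers $k_i$ and $\eta_i\in\mu_N$.
It has \emph{weight} $k_1+\cdots+k_r$ and \emph{depth} $r$.
For a prime $p$, put
\[
\zeta_{<p}(\bk)\coloneqq\sum_{0<m_1<\cdots<m_r<p}\frac{\eta_1^{m_1}\cdots\eta_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
For $n\geq1$, the \emph{finite colored multiple zeta value} modulo $p^n$ is
\[
\zeta_{\cA_n}(\bk)\coloneqq(\zeta_{<p}(\bk)\bmod p^n)_p\in
\cA_n\coloneqq\Biggl(\prod_{p\equiv\alpha\,(N)}\cO/p^n\cO\Biggr)\Bigg/\Biggl(\bigoplus_{p\equiv\alpha\,(N)}\cO/p^n\cO\Biggr).
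\]
The ring $\cA_n$ is a $K$-algebra, and $\bp\in\cA_n$ denotes the class of $(p)_p$.
Let $\sF^{(n)}_{k,r}$ be the $K$-span of the values $\zeta_{\cA_n}(\bk)$ of weight $k$ and depth at most $r$, and put $\sF^{(n)}_k\coloneqq\sF^{(n)}_{k,k}$.
Multiplying two finite sums gives
\begin{equation}\label{eq:stuffle}
\sF^{(n)}_{k,r}\cdot\sF^{(n)}_{k',r'}\subset\sF^{(n)}_{k+k',r+r'}.
\end{equation}
For $N=2$, these values are Zhao's \emph{finite Euler sums} of \emph{superbity} $n$ \cite{Zhao}, and we write $\FES_{k,n}$ for $\sF^{(n)}_k$.
For general $N$ and $n=1$, they were studied by Singer--Zhao \cite{SingerZhao} and Tasaka \cite{Tasaka}.

Let $d_{k,r}$ be the dimension of the space of motivic multiple zeta values of level $N$, weight $k$ and depth at most $r$, taken modulo $2\pi i$ (see Section~\ref{subsec:motivic}).
Put $d_k\coloneqq d_{k,k}$.
By theorems of Deligne \cite{Deligne} and Hirose \cite{Hirose}, these numbers are known when $N$ is a power of $2$ or $3$:
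\begin{equation}\label{eq:dkr}
d_{k,r}=
\begin{dcases}
\#\{\text{compositions of $k$ into at most $r$ odd parts}\}&\text{if }N=2,\\
\sum_{s=1}^{r}\binom{k-1}{s-1}\Bigl(\frac{\varphi(N)}{2}\Bigr)^s&\text{if }N\geq3.
\end{dcases}
\end{equation}
In particular, $d_k=F_k$ for $N=2$, where $F_1=F_2=1$ and $F_{k+2}=F_{k+1}+F_k$.
The inequality $\dim_K\sF^{(1)}_k\leq d_k$ follows from the theory of $p$-adic multiple zeta values \cite{Jarossay,Tasaka}, and equality is expected:
\begin{description}
\item[(Dim)] $\dim_K\sF^{(1)}_k=d_k$ for all $k\geq1$.
\end{description}
For $N=2$, this is Zhao's Fibonacci conjecture \cite{Zhao}; see also \cite[Remark~1.6]{KMY}.
For $N=3,4$, it predicts the dimension $2^{k-1}$, as in \cite{SingerZhao,Tasaka}.

\subsection{The dimension problem modulo prime powers}
Zhao \cite[Section~9]{Zhao} initiated the numerical study of such dimensions at higher superbity.
At level one, the spaces of superbity two and three were recently identified by Seki.
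Let $\FMZ_{k,n}$ be the analogue of $\sF^{(n)}_k$ for $N=1$.

\begin{theorem}[{Seki \cite[Section~4]{Seki}}]\label{thm:Seki}
For $n=2,3$ and all $k\geq0$, we have $\FMZ_{k,n}=\sum_{j=0}^{n-1}\bp^j\FMZ_{k+j,n}$.
\end{theorem}

Seki's proof for $n=3$ relies on Rosen's duality relation and on a spanning set that are both specific to level one.
To our knowledge, the problem has remained open for $N\geq2$, and in particular for finite Euler sums.
The answer turns out to involve the depth.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\geq2$.
Suppose that $n\leq2$, or that $n=3$ and $N$ is divisible by $2$ or $3$.
\begin{enumerate}
\item[(i)] For all $1\leq r\leq k$, we have
\begin{equation}\label{eq:main}
\sF^{(n)}_{k,r}=\sum_{j=0}^{n-1}\bp^j\,\sF^{(n)}_{k+j,r}.
\end{equation}
\item[(ii)] For all $1\leq r\leq k$, we have
\begin{equation}\label{eq:bound}
\dim_K\sF^{(n)}_{k,r}\leq\sum_{j=0}^{n-1}d_{k+j,r}.
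\end{equation}
Under \Dim, this is an equality.
Conversely, equality for all $k$ with $r=k$ implies \Dim.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Euler}
Let $N=2$, $n\in\{2,3\}$ and $k\geq1$.
Then
\begin{equation}\label{eq:Euler}
\sum_{j=0}^{n-1}\bp^j\,\FES_{k+j,n}=\FES_{k,n}+\sum_{j=1}^{n-1}\Q\,\bp^j\zeta_{\cA_n}(1;-1)^{k+j}.
\end{equation}
Moreover,
\[
\dim_{\Q}\FES_{k,2}\leq F_{k+2}-1,\qquad\dim_{\Q}\FES_{k,3}\leq2F_{k+2}-2.
\]
Each of these bounds is attained for all $k$ if and only if $\dim_{\Q}\FES_{k,1}=F_k$ for all $k$.
\end{corollary}

For $N=3,4$ and $r=k$, the right-hand side of \eqref{eq:bound} is $3\cdot2^{k-1}-1$ if $n=2$, and $7\cdot2^{k-1}-k-3$ if $n=3$.

Our second theorem shows that the condition on $N$ is the right one, and gives an asymptotic formula for arbitrary $n$.

\begin{theorem}\label{thm:beyond}
Assume \Dim.
\begin{enumerate}
\item[(i)] Let $N$ be prime to $6$, with $\nu$ distinct prime factors.
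Then \eqref{eq:main} fails for $n=3$, $r=1$ and every $k\equiv\nu+1\pmod2$.
\item[(ii)] Let $N$ be a power of $2$ or $3$.
For every fixed $n\geq1$, we have $\dim_K\sF^{(n)}_k\sim\sum_{j=0}^{n-1}d_{k+j}$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

The new results are \eqref{eq:main} for $n=2,3$, the resulting equivalence with \Dim, and Theorem~\ref{thm:beyond}.
The inequality \eqref{eq:bound} by itself follows quickly from the known results recalled in Section~\ref{sec:prelim}.
The case $n=1$ rests on a cyclotomic analogue of Yasuda's theorem \cite{Yasuda}, which comes out of our argument and for which we claim no novelty.
As we recall it, Zhao's numerical prediction for superbity two is the sequence $1,2,4,7,12,20,\dots$, which agrees with $F_{k+2}-1$; we have not rechecked his table, and we do not use it.
We do not prove \Dim, so our lower bounds for dimensions are conditional.

The passage from motivic values to congruences modulo $p^n$, and from \Dim{} to injectivity modulo $p^n$, follows \cite[Sections~2.3 and~3.2]{Seki}; see also Rosen \cite{Rosen}.
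The main step takes place modulo products and lower depth, in the setting of Goncharov's dihedral relations \cite{Goncharov1}.
There, a linear form that kills all values of weight $k$ satisfies one differential equation for each pair of nonzero letters in a cyclic word.
We show that this system has no nonzero solution.

%--------------------------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%--------------------------------------------------------------------------
\subsection{Motivic iterated integrals}\label{subsec:motivic}
We use words in the letters $e_0$ and $e_a$ ($a\in\mu_N$).
The length of a word $w$ is denoted by $\lvert w\rvert$, and its \emph{depth} is the number of its letters other than $e_0$.
We write $[w]\Phi$ for the coefficient of $w$ in a series $\Phi$.

Let $\cU$ be the graded coordinate ring of the unipotent radical of the motivic Galois group of mixed Tate motives over $\cO[1/N]$ \cite{DG}.
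It is a polynomial algebra over $\Q$.
For $b\in\mu_N$, let $I_b(w)\in\cU$ be the motivic iterated integral of $w$ from $0$ to $b$, modulo $2\pi i$.
Here $e_a$ stands for $dz/(z-a)$, and words are read from $0$ to $b$.
Put $\Phi_b\coloneqq\sum_wI_b(w)w$.
The following facts are standard \cite[Section~5]{DG}.
\begin{description}
\item[(M1)] The series $\Phi_b$ is group-like, and $I_b(e_0)=I_b(e_b)=0$.
The value $I_b(w)$ is unchanged when $b$ and all subscripts in $w$ are multiplied by the same element of $\mu_N$.
\item[(M2)] The series $e_0+\sum_b\Phi_be_b\Phi_b^{-1}$ is conjugate to $e_0+\sum_be_b$ by a group-like series with coefficients in $\cU$.
This expresses the invariance of the local monodromy at $\infty$.
\end{description}
For a colored index $\bk$, set
\[
\sfw(\bk)\coloneqq e_{a_1}e_0^{k_1-1}\cdots e_{a_r}e_0^{k_r-1},\qquad a_i\coloneqq(\eta_i\cdots\eta_r)^{-1},\qquad
\za(\bk)\coloneqq(-1)^rI_1(\sfw(\bk)).
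\]
Let $\cZ_{k,r}\subset K\otimes\cU$ be the $K$-span of the $I_1(w)$ with $w$ of length $k$ and depth at most $r$.
Thus $d_{k,r}=\dim_K\cZ_{k,r}$.
Put $\cZ_k\coloneqq\cZ_{k,k}$ and $\cZ\coloneqq\bigoplus_k\cZ_k$.
By (M1), we have $\cZ_{k,r}\cZ_{k',r'}\subset\cZ_{k+k',r+r'}$, and $\cZ_{k,0}=0$ for $k>0$.

For $1\leq r\leq k$, let $\cL_{k,r}$ be the quotient of $\cZ_{k,r}$ by $\cZ_{k,r-1}$ and by all products $I_1(w)I_1(w')$ in which $w$ and $w'$ have positive depth, total depth $r$ and total length $k$.
Note that $\cL_{k,1}=\cZ_{k,1}$.
The regularized double shuffle and distribution relations \cite{Racinet} hold motivically \cite{Goncharov2}.
In $\cL_{k,r}$ they give the following.
\begin{description}
\item[(M3)] For $0<s<r$, the sum of $\za$ over all shuffles of $(k_1,\eta_1),\dots,(k_s,\eta_s)$ with $(k_{s+1},\eta_{s+1}),\dots,(k_r,\eta_r)$ is zero.
\item[(M4)] If $k>r$ and $\ell\mid N$, then
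\[
\za(k_1,\dots,k_r;\eta_1^{\ell},\dots,\eta_r^{\ell})=\ell^{k-r}\sum_{\rho_1,\dots,\rho_r\in\mu_{\ell}}\za(k_1,\dots,k_r;\rho_1\eta_1,\dots,\rho_r\eta_r).
\]
\end{description}
We also use two structure theorems.

\begin{theorem}[{Deligne--Goncharov \cite[Th\'eor\`eme~6.8]{DG}}]\label{thm:DG}
Let $d\geq0$.
A function $f\colon\mu_N\to K$ has the form $f(x)=\lambda(I_1(e_xe_0^d))$ for a linear form $\lambda$ on $\cZ_{d+1,1}$ if and only if the following conditions hold: $f(x^{-1})=(-1)^df(x)$; $f(1)=0$ when $d=0$; and
\begin{equation}\label{eq:distribution}
f(x^{\ell})=\ell^{d}\sum_{\rho\in\mu_{\ell}}f(\rho x)\qquad\text{whenever }\ell\mid N\text{ and }(x^{\ell},d)\neq(1,0).
\end{equation}
\end{theorem}

\begin{theorem}[Deligne \cite{Deligne}, Glanois \cite{Glanois}, Hirose \cite{Hirose}]\label{thm:structure}
Let $N\geq2$ be a power of $2$ or $3$.
Then $\cZ=K\otimes\cU$, and the depth filtration is the coradical filtration.
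Hence $\cZ$ is isomorphic to a shuffle algebra, with the depth filtration corresponding to the filtration by word length.
The alphabet has one letter of each odd weight if $N=2$, and $\varphi(N)/2$ letters of each positive weight if $N\geq3$.
For $N=2$, a basis of $\cZ_{k,r}$ consists of the elements
\[
I_1(e_{-1}e_0^{m_1}\cdots e_{-1}e_0^{m_s})
\]
of weight $k$ with $s\leq r$ and all $m_i$ even.
\end{theorem}

\subsection{Symmetric values and their $p$-adic evaluation}
For $\beta\in\Z/N\Z$, put $\Psi_{\beta}\coloneqq\sum_{b\in\mu_N}b^{-\beta}\Phi_be_b\Phi_b^{-1}$.
Following Jarossay \cite{JarossayAdjoint}, we define the \emph{$t$-adic symmetric value} of a colored index $\bk$ of depth $r$ by
\[
\zS(\bk)\coloneqq(-1)^r\sum_{j\geq0}t^j\,[\sfw(\bk)e_1e_0^j]\Psi_{\alpha}\in\cZ\llbracket t\rrbracket.
\]
Let $v$ be a word of length $k-1$ and depth $r-1$, and let $a,b\in\mu_N$.
The coefficient of $e_ave_be_0^j$ in $\Psi_{\beta}$ has one term for each letter other than $e_0$, and it lies in $\cZ_{k+j,r}$.
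The letters of $v$ contribute products.
Since $[w]\Phi_a^{-1}$ equals $-I_a(w)$ modulo products, we obtain
\begin{equation}\label{eq:linearized}
[e_ave_be_0^j]\Psi_{\beta}=\delta_{j,0}\,b^{-\beta}I_b(e_av)-a^{-\beta}I_a(ve_be_0^j)\qquad\text{in }\cL_{k+j,r}.
\end{equation}
In particular, if $\bk$ has weight $k$ and depth at most $r$, then $\zS(\bk)\bmod t^n$ belongs to
\[
\cM^{(n)}_{k,r}\coloneqq\bigoplus_{j=0}^{n-1}t^j\cZ_{k+j,r}\subset\cZ[t]/(t^n).
\]

\begin{theorem}[Chatzistamatiou, Jarossay, Yamashita]\label{thm:padic}
Let $p\equiv\alpha\pmod N$ be a prime and let $\fp$ be a prime of $K$ above $p$.
There is a $K$-algebra homomorphism $\ev_{\fp}\colon\cZ\to K_{\fp}$ with the following properties.
\begin{enumerate}
\item[(i)] For every word $w$, the element $p^{\lvert w\rvert}\ev_{\fp}(I_1(w))$ lies in the ideal $(p)^{[\lvert w\rvert]}$ of $\cO_{\fp}$.
Here $(p)^{[m]}$ is generated by the $p^i/i!$ with $i\geq m$.
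\item[(ii)] For every colored index $\bk$, we have $\zeta_{<p}(\bk)=\sum_{j\geq0}p^j\ev_{\fp}\bigl([t^j]\zS(\bk)\bigr)$.
\end{enumerate}
\end{theorem}

The homomorphism comes from the crystalline Frobenius \cite{Yamashita}; see also \cite[Section~5.28]{DG}.
It is normalized so that $p^{\lvert w\rvert}\ev_{\fp}(I_1(w))$ is the coefficient of the reversed word in the series $\Phi_{p,1}$ of \cite{Jarossay}.
Part (i) follows from \cite{Chatzistamatiou}; see \cite[Section~6]{Jarossay} and \cite{Tasaka} for its use at level $N$.
Part (ii) is the cyclotomic form of the Akagi--Hirose--Yasuda formula, proved in \cite{Jarossay}.

By (i), any given element of $\cZ$ has integral evaluation for all large $p$.
So $z\mapsto(\ev_{\fp}(z)\bmod p^n)_{\fp}$ and $t\mapsto\bp$ define a $K$-algebra homomorphism
\[
\ev_n\colon\cZ[t]/(t^n)\longrightarrow\cA_n.
\]

\begin{lemma}\label{lem:evaluation}
For all $n$ and $\bk$, we have $\ev_n(\zS(\bk))=\zeta_{\cA_n}(\bk)$.
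Hence $\sF^{(n)}_{k,r}\subset\ev_n(\cM^{(n)}_{k,r})$, and \eqref{eq:bound} holds for all $N\geq2$ and all $n$.
\end{lemma}
\begin{proof}
Let $\bk$ have weight $k$.
Up to sign, the coefficients of $\Phi_b^{-1}$ are coefficients of $\Phi_b$, and $(p)^{[m]}(p)^{[m']}\subset(p)^{[m+m']}$.
Thus the $j$th term in Theorem~\ref{thm:padic}~(ii) lies in $p^{-k}(p)^{[k+j]}$.
If $p>k+n$, then $(p)^{[k+n]}=p^{k+n}\cO_{\fp}$, so all terms with $j\geq n$ vanish modulo $p^n$.
\end{proof}

\subsection{Generating polynomials}\label{subsec:generating}
Let $\lambda$ be a linear form on $\cL_{k,r}$.
For a \emph{coloring} $\ba=(a_0,\dots,a_r)\in\mu_N^{r+1}$, define
\[
H_{\lambda}(\ba;y_0,\dots,y_r)\coloneqq\sum_{m_0+\cdots+m_r=k-r}
\lambda\bigl(I_{a_0}(e_0^{m_0}e_{a_1}e_0^{m_1}\cdots e_{a_r}e_0^{m_r})\bigr)\,y_0^{m_0}\cdots y_r^{m_r}.
\]
These polynomials are homogeneous of degree $k-r$, and they determine $\lambda$.
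Reading subscripts modulo $r+1$, we put
\[
u_i\coloneqq y_{i-1}-y_i,\qquad\eta_i\coloneqq a_{i+1}/a_i.
\]
We call $(a_i,u_i)$ the $i$th \emph{vertex} and $(\eta_i,y_i)$ the $i$th \emph{edge}.
The next lemma records Goncharov's dihedral relations \cite{Goncharov1} in the form we need.

\begin{lemma}\label{lem:dihedral}
The polynomial $H_{\lambda}$ can be regarded either as a function of the $r+1$ vertices or as a function of the $r+1$ edges.
In both descriptions it is invariant under cyclic rotation of its arguments, and its sum over the shuffles of the arguments $1,\dots,s$ with $s+1,\dots,r$ vanishes for $0<s<r$.
\end{lemma}
\begin{proof}
By (M1), the polynomial $\sum_w\lambda(I_{a_0}(w))w$, where $w$ runs over the words of length $k$ and depth $r$, is orthogonal to all nontrivial shuffle products.
Hence it is a Lie polynomial.
By Lazard elimination, it is a Lie polynomial in the elements $\operatorname{ad}(e_0)^me_a$.
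The product $\prod_{i=1}^r\operatorname{ad}(e_0)^{m_i}e_{a_i}$ corresponds to the monomial $\prod_{i=1}^ru_i^{m_i}$.
Therefore $H_{\lambda}$ is invariant under simultaneous translation of the $y_i$, and it satisfies the shuffle relations in the vertices.

By (M1), it depends on $\ba$ only through the $\eta_i$.
The shuffle relations in the edges hold at $y_0=0$ by (M3), and hence everywhere by translation invariance.

It remains to prove cyclic invariance.
Put $\sigma\coloneqq\sum_be_b$.
By (M2), we have
\[
e_0+\Psi_0=\exp(\operatorname{ad}\phi)(e_0+\sigma)
\]
for a Lie series $\phi$.
After multiplying $\exp(\phi)$ on the right by a suitable $\exp(c(e_0+\sigma))$, we may assume that $\phi$ has no part of depth zero.
Denote the part of depth $s$ by a superscript $(s)$.
The map $\operatorname{ad}(e_0)$ is injective in positive depth, and $\Psi_0^{(1)}=\sigma$.
So $\phi^{(1)}=0$, and for $s\geq2$ we have
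\[
\Psi_0^{(s)}=[\phi^{(s)},e_0]+R_s.
\]
Here $R_s$ is a combination of brackets of $\phi^{(s_1)},\dots,\phi^{(s_m)}$, either with $e_0$, where $m\geq2$ and $\sum s_i=s$, or with $\sigma$, where $m\geq1$ and $\sum s_i=s-1$.
The coefficients of $\Psi_0^{(s)}$ have depth at most $s-1$.
By induction on $s$, the coefficients of $R_s$ have depth at most $s-2$, and those of $\phi^{(s)}$ have depth at most $s-1$.

A word $e_ave_b$ of depth $r+1$ does not occur in $[\phi^{(r+1)},e_0]$.
Thus $[e_ave_b]\Psi_0$ vanishes in $\cL_{k,r}$, and \eqref{eq:linearized} gives $I_b(e_av)=I_a(ve_b)$ in $\cL_{k,r}$.
This is cyclic invariance at $y_0=0$, and translation invariance extends it to all $y_0$.
\end{proof}

The following consequence is the Kleiss--Kuijf relation \cite{KleissKuijf}.

\begin{lemma}\label{lem:adjacent}
Let $i\neq j$.
In either description, $H_{\lambda}$ is an integer linear combination of its values at rearrangements of the arguments that begin with the $j$th argument followed by the $i$th.
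The coefficients depend only on $r$, $i$ and $j$.
\end{lemma}
\begin{proof}
Rotate the arguments into the order $(j,A,i,B)$, where $A$ and $B$ are sequences of labels.
In the shuffle algebra we have the telescoping identity
\[
\sum_{A=A'A''}(-1)^{\lvert A'\rvert}\,\overleftarrow{A'}\shuffle(A''\,i\,B)=(-1)^{\lvert A\rvert}\,i\,(\overleftarrow{A}\shuffle B),
\]
where the arrow denotes reversal.
Put $j$ in front of each word and apply $H_{\lambda}$.
By Lemma~\ref{lem:dihedral}, only the term with $A'$ empty survives on the left.
\end{proof}

For $r\geq2$, call a coloring \emph{good} if it takes at least three values, or if it takes exactly two values and one of them occurs only once.

\begin{lemma}\label{lem:good}
Let $\lambda$ be a linear form on $\cL_{k,r}$.
\begin{enumerate}
\item[(i)] If $H_{\lambda}$ vanishes on all nonconstant colorings, then $\lambda=0$.
\item[(ii)] If $k>r\geq2$ and $H_{\lambda}$ vanishes on all good colorings, then $\lambda=0$.
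\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $H$ be the polynomial attached to a constant coloring.
If $k=r$, then $H=\lambda(I_1(e_1^r))=0$.
If $k>r$, then (M4) with $\ell=N$ gives $H=N^{k-r}H$, so $H=0$.

(ii) For $N=2$, the basis elements of depth $r$ in Theorem~\ref{thm:structure} have the good coloring $(1,-1,\dots,-1)$, and the assertion follows.

Let $N\geq3$, and first consider a coloring with $\eta_i\neq\pm1$ for some $i$.
We apply Lemma~\ref{lem:adjacent} to a suitable pair of edges.
\begin{itemize}
\item If $\eta_j\notin\{1,\eta_i^{-1}\}$ for some $j\neq i$, take the edges $i$ and $j$.
Every rearrangement in which they are adjacent has three distinct colors.
\item If two edges have ratio $\eta_i^{-1}$, take these two.
Again three distinct colors appear, because $\eta_i^2\neq1$.
\item Otherwise, since $\prod_j\eta_j=1$, exactly one edge has ratio $\eta_i^{-1}$, and all edges other than this one and the edge $i$ have ratio $1$.
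When these two edges are adjacent, the vertex between them is the only one of its color.
\end{itemize}
In each case the resulting colorings are good, so $H_{\lambda}$ vanishes on the given coloring.

Now let all $\eta_i$ be $\pm1$, not all equal to $1$, and let $H$ be the corresponding polynomial.
If $N$ has an odd prime factor $\ell$, then (M4) and the previous paragraph give $H=\ell^{k-r}H$.
Otherwise $4\mid N$.
Then (M4) with $\ell=2$ expresses $H$ through colorings in which some ratio is a primitive fourth root of unity.
In both cases $H=0$, and (i) applies.
\end{proof}

%--------------------------------------------------------------------------
\section{Proof of the main result}
%--------------------------------------------------------------------------
The theorem will be deduced from the following statement modulo products and lower depth.

\begin{proposition}\label{prop:key}
Let $N$ and $n$ be as in Theorem~\ref{thm:main}, and let $1\leq r\leq k$.
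The images of the series $\zS(\bk)$ of weight $k$ and depth $r$ span $\bigoplus_{j=0}^{n-1}t^j\cL_{k+j,r}$.
\end{proposition}

\subsection{The differential equations}\label{subsec:equations}
Let $\lambda_j$ be a linear form on $\cL_{k+j,r}$ for $j=0,1,2$, with $\lambda_j=0$ for $j\geq n$.
Suppose that
\begin{equation}\label{eq:annihilate}
\sum_{j=0}^{2}\lambda_j\bigl([t^j]\zS(\bk)\bigr)=0
\end{equation}
for all $\bk$ of weight $k$ and depth $r$.
To prove Proposition~\ref{prop:key}, we must show that all $\lambda_j$ vanish.

Write $H_j\coloneqq H_{\lambda_j}$.
For a fixed coloring, this is a homogeneous polynomial of degree $k-r+j\geq j$ on the hyperplane $E\coloneqq\{u_0+\cdots+u_r=0\}$.
For $0\leq i,j\leq r$, put
\[
\partial_{ij}\coloneqq\frac{\partial}{\partial u_i}-\frac{\partial}{\partial u_j},\qquad c_{ij}\coloneqq(a_i/a_j)^{\alpha}.
\]
The vector fields $\partial_{ij}$ are tangent to $E$.
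Since $\alpha$ is a unit, $c_{ij}=1$ holds only when $a_i=a_j$.

\begin{lemma}\label{lem:equations}
For every coloring and all $i,j$, we have
\begin{align}
2\,\partial_{ij}H_1&=(c_{ij}-c_{ij}^{-1})H_0,\label{eq:first}\\
\partial_{ij}^2H_2&=(c_{ij}+c_{ij}^{-1}-2)H_0.\label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
Multiply \eqref{eq:annihilate} by $y_1^{k_1-1}\cdots y_r^{k_r-1}$ and sum over the $k_i$.
By \eqref{eq:linearized} and cyclic invariance, the result is
\[
a_0^{-\alpha}H_0\big|_{y_0=0}=a_1^{-\alpha}\sum_{j=0}^{2}\frac{1}{j!}\,\frac{\partial^jH_j}{\partial y_0^j}\bigg|_{y_0=0}.
\]
This holds first for $a_0=1$, and then for all $a_0$ by (M1).
By translation invariance we may drop the condition $y_0=0$.
As $\partial/\partial y_0=\partial_{10}$, condition \eqref{eq:annihilate} is equivalent to the case $(i,j)=(1,0)$ of
\begin{equation}\label{eq:pair}
(1-c_{ij})H_0+\partial_{ij}H_1+\tfrac12\partial_{ij}^2H_2=0,
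\end{equation}
required for all colorings.

Now fix any $i\neq j$.
The case just proved says that \eqref{eq:pair} holds when $H_0,H_1,H_2$ are evaluated at a rearrangement of the vertices beginning with $j,i$.
The coefficients in Lemma~\ref{lem:adjacent} are the same for the three polynomials.
Hence \eqref{eq:pair} also holds for the original order of the vertices.
Subtracting and adding the equations for $(i,j)$ and $(j,i)$ gives \eqref{eq:first} and \eqref{eq:second}.
Both are trivial for $i=j$.
\end{proof}

\begin{lemma}\label{lem:reduction}
If $\lambda_2=0$, then $\lambda_0=\lambda_1=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:second}, $H_0$ vanishes on every nonconstant coloring.
So $\lambda_0=0$ by Lemma~\ref{lem:good}~(i).
Then \eqref{eq:first} shows that $H_1$ is constant on $E$.
Since it is homogeneous of positive degree, it vanishes.
\end{proof}

This proves Proposition~\ref{prop:key} for $n\leq2$.
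For $n=3$, it remains to show that $\lambda_2=0$.

\subsection{The case $r\geq2$}
By Lemma~\ref{lem:good}~(ii), it suffices to show that $H_2$ vanishes on good colorings.
We use the identity
\begin{equation}\label{eq:polarization}
2\,\partial_{ij}\partial_{jl}=\partial_{il}^2-\partial_{ij}^2-\partial_{jl}^2,
\end{equation}
and the fact that, for fixed $j$, the $\partial_{jl}$ span all constant vector fields on $E$.

Suppose that $a_i,a_j,a_l$ are distinct.
Add the equations \eqref{eq:first} for $(i,j)$, $(j,l)$ and $(l,i)$.
The left-hand sides cancel.
Since $c_{ij}c_{jl}c_{li}=1$, the sum of the right-hand sides factors, and we get
\[
(c_{ij}-1)(c_{jl}-1)(c_{li}-1)H_0=0.
\]
Hence $H_0=0$ for this coloring.
By \eqref{eq:second} and \eqref{eq:polarization}, all second derivatives of $H_2$ vanish.
As $H_2$ is homogeneous of degree at least $2$, it is zero.

For the other good colorings, we may assume after a rotation that $a_1=\cdots=a_r\neq a_0$.
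Let $i,j\geq1$.
Then $c_{ij}=1$, and $c_{il}=c_{jl}$ for every $l$.
So \eqref{eq:second} and \eqref{eq:polarization} give $\partial_{jl}\partial_{ij}H_2=0$ for every $l$.
Thus $\partial_{ij}H_2$ is constant, and it vanishes because it is homogeneous of positive degree.
It follows that $H_2$ is a polynomial in $u_1+\cdots+u_r$.
The $r$ shuffles of the vertex $1$ with the vertices $2,\dots,r$ therefore all give the same value.
By Lemma~\ref{lem:dihedral}, we obtain $rH_2=0$.

\subsection{The case $r=1$}\label{subsec:depthone}
This is the only place where the condition on $N$ is used.
Put $d\coloneqq k-1$.
There are functions $f_j\colon\mu_N\to K$ such that $H_j=f_j(c_{10})\,u_1^{d+j}$, namely
\[
f_j(x^{\alpha})=(-1)^{d+j}\lambda_j\bigl(I_1(e_xe_0^{d+j})\bigr).
\]
Each $f_j$ satisfies \eqref{eq:distribution} with $d+j$ in place of $d$.
Write $f\coloneqq f_0$ and $\bar{x}\coloneqq x^{-1}$.
Lemma~\ref{lem:equations} becomes
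\begin{equation}\label{eq:depthone}
2(d+1)f_1(x)=(x-\bar{x})f(x),\qquad(d+1)(d+2)f_2(x)=(x+\bar{x}-2)f(x).
\end{equation}
So it suffices to prove that $f(x)=0$ for all $x\neq1$.

Let $\ell=2$ if $N$ is even, and $\ell=3$ otherwise.
For $x\in\mu_N$, put $X\coloneqq x^{\ell}$ and $S_m\coloneqq\sum_{\rho\in\mu_{\ell}}(\rho x)^mf(\rho x)$.
By \eqref{eq:depthone}, the distribution relations for $f_0,f_1,f_2$ read
\begin{align}
\ell^{d}S_0&=f(X)\qquad(X\neq1),\label{eq:S0}\\
\ell^{d+1}(S_1-S_{-1})&=(X-\bar{X})f(X),\label{eq:S1}\\
\ell^{d+2}(S_1+S_{-1}-2S_0)&=(X+\bar{X}-2)f(X).\label{eq:S2}
\end{align}

\emph{Suppose that $\ell=2$.}
Taking $x=1$ in \eqref{eq:S2} gives $f(-1)=0$.
Let $x\neq\pm1$ and $\delta\coloneqq f(x)-f(-x)$, so that $S_{\pm1}=x^{\pm1}\delta$.
Dividing \eqref{eq:S1} by $x-\bar{x}$ gives $2^{d+1}\delta=(x+\bar{x})f(X)$.
Together with \eqref{eq:S0}, this shows that the left-hand side of \eqref{eq:S2} equals
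\[
2(x+\bar{x})^2f(X)-8f(X)=2(X+\bar{X}-2)f(X).
\]
Hence $f(X)=0$.
Then $\delta=S_0=0$, and so $f(x)=0$.

\emph{Suppose that $\ell=3$}, so that $N$ is odd.
Let $\rho$ be a primitive cube root of unity.
Taking $x=1$ in \eqref{eq:S1} and \eqref{eq:S2} gives $f(\rho)-f(\bar{\rho})=f(\rho)+f(\bar{\rho})=0$.
Thus $f(\rho)=f(\bar{\rho})=0$.
For $X\neq1$, solve \eqref{eq:S0}--\eqref{eq:S2} for $S_0$ and $S_{\pm1}$, and use $3f(x)=S_0+\bar{x}S_1+xS_{-1}$.
This gives
\begin{equation}\label{eq:recursion}
f(x)=3^{-d-3}\,q(x)\,f(x^3),
\end{equation}
where
\[
q(x)\coloneqq\tfrac12(x+\bar{x})(X+\bar{X}-2)-\tfrac32(x-\bar{x})(X-\bar{X})+9(1+x+\bar{x}).
\]
Suppose that $x\neq1$ has order prime to $3$.
Then $-x^2$ and $X$ are nontrivial roots of unity of order prime to $3$.
So the first term of $q(x)$, and hence $q(x)$ itself, is a unit at every prime above $3$.
Choose $s\geq1$ with $x^{3^s}=x$ and apply \eqref{eq:recursion} $s$ times.
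We obtain $f(x)=cf(x)$ with $c$ of negative valuation at the primes above $3$, so $f(x)=0$.
Finally, repeated cubing takes any $x\neq1$, without passing through $1$, to a primitive cube root of unity or to a nontrivial root of order prime to $3$.
Hence \eqref{eq:recursion} gives $f(x)=0$ in all cases.

This completes the proof of Proposition~\ref{prop:key}.

\subsection{Passage to finite values}
\begin{proposition}\label{prop:image}
Let $N$ and $n$ be as in Theorem~\ref{thm:main}.
Then $\sF^{(n)}_{k,r}=\ev_n(\cM^{(n)}_{k,r})$ for all $1\leq r\leq k$.
\end{proposition}
\begin{proof}
One inclusion is Lemma~\ref{lem:evaluation}.
We prove the other by induction on $r$, for all $k\geq r$ at once.
By Proposition~\ref{prop:key}, the space $\cM^{(n)}_{k,r}$ is spanned by
\begin{itemize}
\item the series $\zS(\bk)$ of weight $k$ and depth $r$;
\item the subspace $\cM^{(n)}_{k,r-1}$, which is zero if $r=1$;
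\item the products $t^jI_1(w')I_1(w'')$, where $j<n$, the depths $r'$ and $r''$ of $w'$ and $w''$ are positive, $r'+r''=r$, and $\lvert w'\rvert+\lvert w''\rvert=k+j$.
\end{itemize}
Elements of the first two kinds map into $\sF^{(n)}_{k,r}$, by Lemma~\ref{lem:evaluation} and the induction hypothesis.
For the third kind, we have
\[
(\lvert w'\rvert-r')+(\lvert w''\rvert-r'')=k-r+j\geq j.
\]
So we can write $j=j'+j''$ with $0\leq j'\leq\lvert w'\rvert-r'$ and $0\leq j''\leq\lvert w''\rvert-r''$.
Put $k'\coloneqq\lvert w'\rvert-j'\geq r'$ and $k''\coloneqq\lvert w''\rvert-j''\geq r''$.
By the induction hypothesis, $t^{j'}I_1(w')$ maps into $\sF^{(n)}_{k',r'}$ and $t^{j''}I_1(w'')$ maps into $\sF^{(n)}_{k'',r''}$.
Since $k'+k''=k$, their product maps into $\sF^{(n)}_{k,r}$ by \eqref{eq:stuffle}.
\end{proof}

The case $n=1$ shows that $\ev_1$ maps $\cZ_k$ onto $\sF^{(1)}_k$.
Therefore \Dim{} holds if and only if $\ev_1$ is injective on every $\cZ_k$.
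The next lemma is proved as in \cite[Section~3.2]{Seki}.

\begin{lemma}\label{lem:injective}
Under \Dim, the map $\ev_n$ is injective on $\bigoplus_{j=0}^{n-1}t^j\cZ_{k+j}$ for all $N\geq2$, $n\geq1$ and $k\geq1$.
\end{lemma}
\begin{proof}
Suppose that a nonzero element of the kernel has lowest term $t^jz$.
Then $p^j\ev_{\fp}(z)\equiv0\pmod{p^{j+1}}$ for all large $p$.
Thus $\ev_1(z)=0$, which contradicts \Dim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $t^j\cM^{(n)}_{k+j,r}\subset\cM^{(n)}_{k,r}$ in $\cZ[t]/(t^n)$.
So Proposition~\ref{prop:image} gives $\bp^j\sF^{(n)}_{k+j,r}\subset\sF^{(n)}_{k,r}$, which proves (i).
The same proposition and Lemma~\ref{lem:injective} give \eqref{eq:bound}, with equality under \Dim.

Conversely, suppose that equality holds for all $k$ with $r=k$.
Then $\ev_n$ is injective on every $\cM^{(n)}_{k,k}$.
Let $z\in\cZ_m$ satisfy $\ev_1(z)=0$, and put $k\coloneqq m+4-n\geq m+1$.
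The element $t^{n-1}z\,\za(3;1)$ lies in $\cM^{(n)}_{k,k}$ and is killed by $\ev_n$, so it is zero.
Since $\cZ$ is a domain and $\za(3;1)\neq0$, we conclude that $z=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Euler}]
By \eqref{eq:dkr}, we have $d_{k+1,k}=F_{k+1}-1$ and $d_{k+2,k}=F_{k+2}-1$.
So the statements on dimensions follow from Theorem~\ref{thm:main}~(ii).

Put $L\coloneqq I_1(e_{-1})$.
Theorem~\ref{thm:structure} gives $\cZ_{k+j}=\cZ_{k+j,k}\oplus\Q L^{k+j}$ for $j=1,2$.
The constant term of $\zS(1;-1)$ is $-2L$.
Hence $\cM^{(n)}_{k,k}$ and the elements $t^j\zS(1;-1)^{k+j}$ with $1\leq j<n$ span $\bigoplus_{j<n}t^j\cZ_{k+j}$.
Applying $\ev_n$ shows that the left-hand side of \eqref{eq:Euler} is contained in the right-hand side.
The opposite inclusion follows from \eqref{eq:stuffle}.
\end{proof}

%--------------------------------------------------------------------------
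\section{Other levels and higher powers of $p$}
%--------------------------------------------------------------------------
\subsection{Levels prime to $6$}
\begin{proof}[Proof of Theorem~\ref{thm:beyond}~\textup{(i)}]
Write $x=\prod_{\ell}x_{\ell}$ for the decomposition of $x\in\mu_N$ into roots of unity of $\ell$-power order, where $\ell$ runs over the prime factors of $N$.
Define
\[
f(x)\coloneqq
\begin{dcases}
\prod_{\ell}(x_{\ell}^2-x_{\ell}^{-2})&\text{if $x$ has order $N$},\\
0&\text{otherwise}.
\end{dcases}
\]
Then $f\neq0$ and $f(\bar{x})=(-1)^{\nu}f(x)$.
Fix $x$ and $\ell$.
As a function of $\rho\in\mu_{\ell}$, the value $f(\rho x)$ is a linear combination of $\rho^2$ and $\rho^{-2}$.
Indeed, if $\ell^2\mid N$, then either all or none of the $\rho x$ have order $N$.
If $\ell^2\nmid N$, the factor at $\ell$ already vanishes when $\rho x_{\ell}=1$.
Since $\ell\geq5$, it follows that
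\[
\sum_{\rho\in\mu_{\ell}}(\rho x)^mf(\rho x)=0\qquad(m=0,\pm1).
\]

Put $d\coloneqq k-1\equiv\nu\pmod2$ and $f_0\coloneqq f$, and define $f_1$ and $f_2$ by \eqref{eq:depthone}.
For each $f_j$, both sides of \eqref{eq:distribution} vanish for every divisor $\ell>1$ of $N$.
Moreover, $f_j(1)=0$ and $f_j(\bar{x})=(-1)^{d+j}f_j(x)$.
By Theorem~\ref{thm:DG}, the $f_j$ come from linear forms $\lambda_j$ on $\cZ_{k+j,1}$ as in Section~\ref{subsec:depthone}, and $\lambda_0\neq0$.
These forms satisfy \eqref{eq:pair} for $(i,j)=(1,0)$, because
\[
(1-x)+\tfrac12(x-\bar{x})+\tfrac12(x+\bar{x}-2)=0.
\]
Hence they satisfy \eqref{eq:annihilate}.
So the series $\zS(k;\eta)$ span a proper subspace of $\cM^{(3)}_{k,1}$.

On the other hand, Proposition~\ref{prop:key} with $n=r=1$ shows that the constant terms of the $\zS(k+j;\eta)$ span $\cZ_{k+j,1}$.
Therefore the series $t^j\zS(k+j;\eta)$ with $0\leq j\leq2$ span all of $\cM^{(3)}_{k,1}$.
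By Lemma~\ref{lem:injective}, the two sides of \eqref{eq:main} are different.
\end{proof}

\subsection{Arbitrary powers of $p$}
\begin{proof}[Proof of Theorem~\ref{thm:beyond}~\textup{(ii)}]
The upper bound is Lemma~\ref{lem:evaluation}.
For the lower bound, consider the ideal $\cI\coloneqq\bigoplus_{m\geq2}\cZ_{m,m-1}$ of $\cZ$.
Let $z\in\cZ_{m,m-1}$.
By Proposition~\ref{prop:image} for superbity two, some element of $\sF^{(n)}_{m-1}$ is congruent to $\bp\ev_n(z)$ modulo $\bp^2\cA_n$.
Similarly, for $z\in\cZ_m$ with $m\geq1$, some element of $\sF^{(n)}_m$ is congruent to $\ev_n(z)$ modulo $\bp\cA_n$.
We multiply such elements using \eqref{eq:stuffle}.
This shows that, for $j<n$ and $z\in\cI^j\cap\cZ_{k+j}$, some element of $\sF^{(n)}_k$ is congruent to $\bp^j\ev_n(z)$ modulo $\bp^{j+1}\cA_n$.
Since $\bp^j\cA_n/\bp^{j+1}\cA_n\simeq\cA_1$, the hypothesis \Dim{} gives
\[
\dim_K\sF^{(n)}_k\geq\sum_{j=0}^{n-1}\dim_K(\cI^j\cap\cZ_{k+j}).
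\]
It remains to show that, for fixed $j$, the part of weight $k$ of $\cZ/\cI^j$ has dimension $o(d_k)$.

Identify $\cZ$ with the shuffle algebra of Theorem~\ref{thm:structure}, and let $b$ be the number of letters of weight one.
By Radford's theorem, $\cZ$ is a polynomial algebra on the Lyndon words.
The ideal $\cI$ is generated by the Lyndon words containing a letter of weight at least two, and $\cZ/\cI$ has Hilbert series $1/(1-bT)$.
The series $D(T)\coloneqq1+\sum_{k\geq1}d_kT^k$ is
\[
\frac{1-T^2}{1-T-T^2}\quad(N=2),\qquad\frac{1-T}{1-(b+1)T}\quad(N\geq3).
\]
So $d_k\asymp\gamma^k$, where $\gamma=(1+\sqrt5)/2$ or $\gamma=b+1$, respectively.
In both cases $\gamma>b$.
If $l_m$ is the number of Lyndon words of weight $m$, then $ml_m\leq[T^m]\,TD'(T)/D(T)\leq C\gamma^m$ for a constant $C$.
Thus the dimension in question is at most
\[
[T^k]\,\frac{1}{1-bT}\sum_{i=0}^{j-1}\Bigl(C\log\frac{1}{1-\gamma T}\Bigr)^{i}=O\Bigl(\frac{\gamma^k(\log k)^j}{k}\Bigr)=o(d_k).\qedhere
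\]
\end{proof}

Equality in \eqref{eq:bound} cannot hold for all $n$, since $\sF^{(n)}_1$ has only $N$ generators.
For example, it fails in weight one for $(N,n)=(3,4)$ and $(2,5)$.
We have not determined the exact dimension of $\FES_{k,n}$ for $n\geq4$, even under \Dim.

\subsection*{Use of AI}
This paper, including its proofs, was written by an AI system.
The arguments have not been checked by computer or by an independent reader.

\end{document}
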